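\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\setlist[enumerate]{label=\upshape(\arabic*)}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\fW}{\prescript{f}{}{W}}
\newcommand{\ZP}{\mathbb{Z}\Phi^\vee}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\ov}{\overline}

\begin{document}

\title[Log-concavity and unimodality of dominant lower Bruhat intervals]{Log-concavity and unimodality of dominant lower Bruhat intervals via a closed formula}
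\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05E16 (Primary), 05A20, 14M15, 52A40 (Secondary)}

\begin{abstract}
Burrull, Gui, and Hu proved that the Betti numbers of a spherical Schubert variety in an affine Grassmannian converge, when the coweight $\lambda$ is dilated, to a log-concave function. They conjectured that these numbers always form a unimodal sequence. We give a closed formula for the Poincar\'e polynomial and deduce the optimal rate of convergence, uniformly in $\lambda$. For every root system of rank at least $4$ other than $A_4$ and $D_4$, we show that the Betti numbers themselves are strictly log-concave, apart from a number of terms at each end that is bounded independently of $\lambda$. This fails for all other root systems of rank at least $2$. The unimodality conjecture turns out to be false: it has infinitely many counterexamples in types $A_4$ and $D_4$. In every other type, it holds for all but finitely many $\lambda$.
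\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
The even Betti numbers $b_0,\dots,b_L$ of an $L$-dimensional Schubert variety count the elements of each length in a parabolic lower Bruhat interval. Bj\"orner and Ekedahl~\cite{BE} proved that they increase weakly up to the middle degree. The upper half is much less understood. Stanton~\cite{Sta} found Schubert varieties in Grassmannians for which the sequence is not \emph{unimodal}, that is, it does not first increase weakly and then decrease weakly. Such a sequence cannot be \emph{log-concave} either, which means $b_i^2\ge b_{i-1}b_{i+1}$ for $0<i<L$.

Burrull, Gui, and Hu~\cite{BGH} considered spherical Schubert varieties in affine Grassmannians. They showed that the rescaled Betti numbers have a log-concave limit along each ray of dominant coweights. A limit theorem of this kind does not compare neighboring terms, so it gives no log-concavity or unimodality of the sequences themselves. They left unimodality as a conjecture~\cite[Conjecture~1.8]{BGH}, supported by computations in rank at most~$5$. This paper is about the inequalities between neighboring terms.

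\subsection{Our setting}
Let $\Phi$ be an irreducible reduced crystallographic root system in a Euclidean space $(E,(-|-))$. We assume that its rank $r$ is at least $2$, since in rank one all the numbers below equal~$1$. Let $W_f$ be the Weyl group, $W=\ZP\rtimes W_f$ the affine Weyl group, and $\fW$ the set of minimal representatives of $W_f\backslash W$. We write $C_+$ for the dominant chamber, $A_+$ for the fundamental alcove, $2\rho$ for the sum of the positive roots, and $\hgt(x):=(2\rho|x)$.

Let $\Lambda$ be the set of nonzero elements of $\ZP\cap\ov{C_+}$. For $\lambda\in\Lambda$, the translation $t_\lambda\in W$ has length $L:=\hgt(\lambda)$. Put
\[
b_i=b_i(\lambda):=\operatorname{Card}\{w\in\fW\mid w\le t_\lambda,\ \ell(w)=i\},\qquad \pi^{t_\lambda}(q):=\sum_i b_iq^i .
\]
These are the Betti numbers denoted by $\prescript{f}{}{b}_i^{t_\lambda}$ in~\cite{BGH}. They are positive for $0\le i\le L$ and zero otherwise. For any nonzero $\lambda\in\ov{C_+}$, define
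\[
P^\lambda:=\operatorname{Conv}(W_f\lambda)\cap\ov{C_+},\qquad
G_\lambda(z):=\frac{\Vol_{r-1}\bigl(P^\lambda\cap\hgt^{-1}(z)\bigr)}{\lVert2\rho\rVert\cdot\Vol_r(A_+)} .
\]
The main theorem of Burrull, Gui, and Hu~\cite[Theorem~1.3]{BGH} says that, for fixed $\lambda\in\Lambda$, the step functions
\[
S_k(z):=k^{1-r}\,b_{\lfloor kz\rfloor}(k\lambda)
\]
converge to $G_\lambda$ uniformly on $[0,L]$, and that the associated discrete measures converge weakly. The limit $G_\lambda$ is log-concave by the Brunn--Minkowski inequality.

\subsection{Main results}
We call $\Phi$ \emph{large} if $r\ge4$ and $\Phi$ is not of type $A_4$ or $D_4$. Unless stated otherwise, the letters $c,C$ denote positive constants that depend only on $\Phi$ and may change from line to line. The constants in $O(\cdot)$ also depend only on $\Phi$.

\subsubsection{Log-concavity}
Our main theorem replaces asymptotic log-concavity by log-concavity.

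\begin{theorem}\label{thm-lc}\leavevmode
\begin{enumerate}
\item If $\Phi$ is large, then there is a constant $C$ such that
\[
b_i^2>b_{i-1}b_{i+1}\qquad\text{for all }\lambda\in\Lambda\text{ and all }C\le i\le L-C .
\]
\item If $\Phi$ is not large, then there is no such constant, even for the weak inequality.
\end{enumerate}
\end{theorem}

Some terms must be left out in part (1); see Remark~\ref{rmk-ends}.

\subsubsection{Convergence of the sequence and its differences}
Write $\nabla b_i:=b_i-b_{i-1}$ and $\tau(z):=\min(z,L-z)$. Set $\kappa:=3$ if $\Phi$ is large, $\kappa:=1$ if $r=2$, and $\kappa:=2$ otherwise. Note that $\kappa\le r-1$.

\begin{theorem}\label{thm-est}
The function $G_\lambda$ is of class $C^{r-2}$. For all $\lambda\in\Lambda$, $0\le i\le L$, and $0\le s<\kappa$,
\[
\bigl|\nabla^sb_i-G_\lambda^{(s)}(i)\bigr|\le C\,(1+\tau(i))^{r-2-s}.
\]
In particular, $\sup_{[0,L]}|S_k-G_\lambda|\le CL^{r-2}/k$. The order $1/k$ is optimal for every $\lambda$.
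\end{theorem}

\subsubsection{The conjecture on unimodality}

\begin{theorem}\label{thm-uni}\leavevmode
\begin{enumerate}
\item If $\Phi$ is not of type $A_4$ or $D_4$, then $(b_i)_i$ is unimodal for all but finitely many $\lambda\in\Lambda$. If $r=2$, it is unimodal for all $\lambda\in\Lambda$.
\item If $\Phi$ is of type $A_4$ or $D_4$, then $(b_i)_i$ is not unimodal for infinitely many $\lambda\in\Lambda$. In particular, \cite[Conjecture~1.8]{BGH} is false.
\end{enumerate}
\end{theorem}

The proofs use compactness and give no explicit constants. We do not know whether the finite exceptional set in part (1) is empty when $r\ge3$.

\subsubsection{The closed formula}
Let $\alpha_i$, $i\in I:=\{1,\dots,r\}$, be the simple roots, numbered as in~\cite{Bou}. For $J\subseteq I$, let $\Phi_J$ be the corresponding root subsystem, $2\rho_J$ the sum of its positive roots, $\mathcal E_J$ its multiset of exponents, and $\pi_J(q)$ the Poincar\'e polynomial of its Weyl group $W_J$. Put $p_J:=\pi_I/\pi_J$ and
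\[
h_J(\lambda):=(2\rho-2\rho_J|\lambda),\qquad a_{J,i}:=2-(2\rho_J|\alpha_i^\vee)\ge2\quad(i\notin J).
\]
The rational function
\[
R_J(q):=(-1)^{r-|J|}\,p_J(q^{-1})\prod_{e\in\mathcal E_J}\frac1{1-q^e}\prod_{i\notin J}\frac{q^{a_{J,i}}}{1-q^{a_{J,i}}}
\]
does not depend on $\lambda$. All the results above rest on the following identity.

\begin{theorem}[Closed formula]\label{thm-formula}
For every $\lambda\in\Lambda$, we have $\displaystyle\pi^{t_\lambda}(q)=\sum_{J\subseteq I}q^{h_J(\lambda)}R_J(q)$.
\end{theorem}

It also answers the quasi-polynomiality question \cite[Question~1.11]{BGH}; see Corollary~\ref{cor-quasi}.

\subsection{Examples}
Let $\varpi_i^\vee$ denote the fundamental coweights.

\begin{example}[Type $C_3$]
Let $\lambda=16\varpi_2^\vee+16\varpi_3^\vee$. Only $J=I$ and $J=\{2,3\}$ contribute in degree $196$. Thus $b_{196}$ is the coefficient of $q^{196}$ in
\[
\frac1{(1-q)(1-q^3)(1-q^5)}-\frac{q^{145}}{(1-q)^2(1-q^3)},
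\]
which is $1340-477=863$. This agrees with the value obtained by computer in \cite[Example~1.9]{BGH}.
\end{example}

\begin{example}[Type $A_4$]
For $\lambda=36\varpi_1^\vee+\varpi_4^\vee$, we show in Section~\ref{subsec-A4} that $b_{79}=b_{78}-4$ and $b_{80}=b_{79}+1$. So the sequence is not unimodal.
\end{example}

\subsection{Connections with other works}
\subsubsection{Counting formulas}
Our starting point is the dominant lattice formula of~\cite{BGH}, which is a sum over the lattice points of $P^\lambda$. Castillo, de la Fuente, Libedinsky, and Plaza~\cite{CFLP1,CFLP2} obtained polynomial and quasi-polynomial formulas for the cardinalities of certain affine lower Bruhat intervals. Theorem~\ref{thm-formula} keeps track of length. It is a weighted relative of Brion's formula~\cite{Bri}. The cancellation in its proof is a form of Langlands' combinatorial lemma, familiar from Arthur's truncation~\cite{Art} and from the work of Laumon and Rapoport~\cite{LR} on stacks of $G$-bundles.

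\subsubsection{Partitions inside a shape}
Stanton~\cite{Sta} and Stanley and Zanello~\cite{SZ} found infinite non-unimodal families among shapes with four parts, and our counterexamples in rank four are similar in spirit. Alpoge~\cite{Alp} proved eventual unimodality for truncated staircases by combining injections at the two ends with log-concavity in between. We follow that plan for large $\Phi$. Here the limit function varies with $\lambda$, and its strict log-concavity comes from the stability theorem of Figalli, Maggi, and Pratelli~\cite{FMP}.

\subsection{Structure of the paper}
Section~\ref{sec-pre} collects known results. In Section~\ref{sec-formula} we prove the closed formula and bound the poles of its terms. Sections~\ref{sec-est}, \ref{sec-lc}, and~\ref{sec-uni} prove Theorems~\ref{thm-est}, \ref{thm-lc}(1), and~\ref{thm-uni}(1), respectively. Section~\ref{sec-counter} contains the counterexamples. Section~\ref{sec-general} extends the rate of convergence to all elements of $\fW$.

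\section{Preliminaries}\label{sec-pre}

\subsection{Notation}
Put $[n]_q:=1+q+\dots+q^{n-1}$ and $z_+:=\max(z,0)$. Let $N_J:=|\Phi_J^+|$ and $N:=N_I$. Recall that
\[
|\mathcal E_J|=|J|,\qquad N_J=\sum_{e\in\mathcal E_J}e,\qquad\pi_J(q)=\prod_{e\in\mathcal E_J}[e+1]_q .
\]
The polynomial $p_J$ counts minimal coset representatives by length, and it is palindromic of degree $N-N_J$. For $\mu\in E$, let $I(\mu):=\{j\mid(\mu|\alpha_j)=0\}$. We call $\mu$ \emph{$J$-dominant} if $(\mu|\alpha_j)\ge0$ for all $j\in J$.

For nonzero $\lambda\in\ov{C_+}$, we put
\[
L:=\hgt(\lambda),\qquad\lambda_j:=(\lambda|\alpha_j),\qquad M:=\max_j\lambda_j,\qquad d_J(\lambda):=(2\rho_J|\lambda)=L-h_J(\lambda).
\]
We often drop $\lambda$ from $h_J(\lambda)$, $d_J(\lambda)$, and $G_\lambda$. Both $h_J$ and $d_J$ are nonnegative, and $M\le L\le CM$. Only finitely many $\lambda\in\Lambda$ have $L$ below a given bound.

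\subsection{The polytope and the dominant lattice formula}
Let $\varpi_j$ be the fundamental weights, so that $(\varpi_i|\alpha_j^\vee)=\delta_{ij}$. By \cite[Proposition~4.1]{BGH},
\begin{equation}\label{eq-P}
P^\lambda=\{x\in E\mid -(x|\alpha_j)\le0\text{ and }(x|\varpi_j)\le(\lambda|\varpi_j)\text{ for all }j\}.
\end{equation}
Since $\Phi$ is irreducible, each $\varpi_j$ is a combination of all the simple roots with positive coefficients. Hence $(\lambda|\varpi_j)>0$, the polytope $P^\lambda$ has dimension $r$, and $G_\lambda>0$ on $(0,L)$. By the Brunn--Minkowski inequality, $G_\lambda^{1/(r-1)}$ is concave on $[0,L]$. Clearly $G_{k\lambda}(kz)=k^{r-1}G_\lambda(z)$ for $k>0$.

For $\lambda\in\Lambda$, the dominant lattice formula \cite[Theorem~1.4]{BGH} reads
\begin{equation}\label{eq-dlf}
\pi^{t_\lambda}(q)=\sum_{\mu\in P^\lambda\cap\ZP}q^{\hgt(\mu)}\,p_{I(\mu)}(q^{-1}).
\end{equation}

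\subsection{Bott's formula}
Bott~\cite{Bot} showed that the dominant alcoves of a root system with exponents $\mathcal E$ have length generating function $\prod_{e\in\mathcal E}(1-q^e)^{-1}$. We use it in the following form.

\begin{lemma}\label{lem-bott}
For $J\subseteq I$ and $\nu\in\ZP$,
\[
\sum_{\substack{\mu\in\nu+\ZP_J\\ \mu\text{ is $J$-dominant}}}q^{(2\rho_J|\mu)}\,\frac{\pi_J(q^{-1})}{\pi_{J\cap I(\mu)}(q^{-1})}=\prod_{e\in\mathcal E_J}\frac1{1-q^e}.
\]
\end{lemma}

\begin{proof}
Project orthogonally to the span of $\Phi_J$. This preserves all pairings with $\Phi_J$, and it turns $\nu+\ZP_J$ into an orbit of coweights under the affine Weyl group of $\Phi_J$. The closure of each alcove of $\Phi_J$ contains exactly one point $\mu$ of this orbit. The alcoves at $\mu$ are the $\mu+wA$ with $w\in W_J$, where $A$ is the fundamental alcove of $\Phi_J$.

The alcove $\mu+wA$ is dominant if and only if $\mu$ is $J$-dominant and $w^{-1}\alpha_j>0$ for all $j\in J\cap I(\mu)$. The second condition says that $w$ is minimal in $W_{J\cap I(\mu)}w$. A dominant alcove $\mu+wA$ has length $\sum_{\alpha\in\Phi_J^+}\lfloor(x|\alpha)\rfloor=(2\rho_J|\mu)-\ell(w)$, where $x$ is any of its points. So the left side counts the dominant alcoves by length.
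\end{proof}

\subsection{Stability of the Brunn--Minkowski inequality}
Write $|\cdot|$ for volume in $\mathbb R^n$.

\begin{theorem}[Figalli--Maggi--Pratelli \cite{FMP}]\label{thm-FMP}
Let $Q,Q'\subset\mathbb R^n$ be convex bodies with nonempty interior. Put $\theta:=(|Q|/|Q'|)^{1/n}$ and $\mathcal A(Q,Q'):=\inf_x|Q\,\triangle\,(x+\theta Q')|/|Q|$. Then, with $C_n>0$ depending only on $n$,
\[
|Q+Q'|^{1/n}\ge\bigl(|Q|^{1/n}+|Q'|^{1/n}\bigr)\Bigl(1+\frac{\mathcal A(Q,Q')^2}{C_n\max(\theta,\theta^{-1})}\Bigr).
\]
\end{theorem}

\section{The closed formula}\label{sec-formula}

\subsection{Proof of Theorem~\ref{thm-formula}}
For $\mu\in\ZP$, put
\[
J_0(\mu):=\{j\mid(\mu-\lambda|\varpi_j)\le0\},\qquad J_1(\mu):=\{j\mid(\mu|\alpha_j)\ge0\}.
\]
By \eqref{eq-P}, we have $\mu\in P^\lambda$ if and only if both sets equal $I$. We claim that
\begin{equation}\label{eq-langlands}
\sum_{J_0(\mu)\subseteq J\subseteq J_1(\mu)}(-1)^{r-|J|}\,p_{J\cap I(\mu)}=
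\begin{cases}p_{I(\mu)}&\text{if }\mu\in P^\lambda,\\0&\text{otherwise.}\end{cases}
\end{equation}
This is clear if $J_0(\mu)=I$. Otherwise, the vector $\gamma:=\sum_{j\notin J_0(\mu)}(\mu-\lambda|\varpi_j)\,\alpha_j^\vee$ is nonzero and has positive coefficients. The vector $\mu-\lambda-\gamma$ is a nonpositive combination of the remaining simple coroots, so $(\mu-\lambda-\gamma|\gamma)\ge0$. Therefore
\[
(\mu|\gamma)\ge(\lambda|\gamma)+(\gamma|\gamma)>0,
\]
and $(\mu|\alpha_j)>0$ for some $j\notin J_0(\mu)$. Adding $j$ to $J$, or removing it, preserves the range of summation and the set $J\cap I(\mu)$, and it reverses the sign. This proves \eqref{eq-langlands}.

Evaluate \eqref{eq-langlands} at $q^{-1}$, multiply by $q^{\hgt(\mu)}$, and sum over $\mu$. By \eqref{eq-dlf}, the right side gives $\pi^{t_\lambda}(q)$. On the left side, a fixed $J$ occurs exactly for the $J$-dominant points of the cosets
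\[
\lambda+\sum_{i\notin J}n_i\alpha_i^\vee+\ZP_J,\qquad n_i\in\mathbb Z_{\ge1}.
\]
The form $2\rho-2\rho_J$ vanishes on $\Phi_J^\vee$, so on such a coset
\[
\hgt(\mu)=h_J(\lambda)+\sum_{i\notin J}n_ia_{J,i}+(2\rho_J|\mu).
\]
Also $p_{J\cap I(\mu)}=p_J\cdot\pi_J/\pi_{J\cap I(\mu)}$. Apply Lemma~\ref{lem-bott} to each coset and sum the geometric series in the $n_i$. The contribution of $J$ converges in $\mathbb Z((q))$ and equals $q^{h_J(\lambda)}R_J(q)$.\qed

\subsection{Expansions at the two ends}
The Laurent expansion of $R_J(q)$ at $0$ starts in degree $\sum_{i\notin J}a_{J,i}-(N-N_J)\ge-N$. If $J\ne I$, then the highest root is not in $\Phi_J$, so $h_J\ge M$. Hence
\begin{equation}\label{eq-stable}
b_i=\beta_i\quad\text{for }i<M-N,\qquad\text{where }\sum_i\beta_iq^i:=R_I(q)=\prod_{e\in\mathcal E_I}\frac1{1-q^e}.
\end{equation}
The sequence $(\beta_i)_i$ increases weakly, because $1$ is an exponent.

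Theorem~\ref{thm-formula} is an identity of rational functions, so we may also expand it in $x=q^{-1}$:
\begin{equation}\label{eq-top}
F(x):=\sum_tb_{L-t}\,x^t=\sum_Jx^{d_J}R_J(x^{-1})
=\sum_J\frac{(-1)^{|J|}\,x^{d_J+N_J}\,p_J(x)}{\prod_{e\in\mathcal E_J}(1-x^e)\prod_{i\notin J}(1-x^{a_{J,i}})}.
\end{equation}

\subsection{Poles}
Each $R_J$ has a pole of order $r$ at $q=1$. Put $c_J:=\lim_{q\to1}(1-q)^rR_J(q)$. Every other nonzero pole is a root of unity.

\begin{lemma}\label{lem-poles}
Every pole of $R_J$ at a root of unity $\zeta\ne1$ has order at most $r-\kappa$.
\end{lemma}

\begin{proof}
Let $m\ge2$ be the order of $\zeta$. Define
\[
u:=\#\{e\in\mathcal E_J: m\nmid e\},\qquad v:=\#\{i\notin J: m\nmid a_{J,i}\},\qquad n_m(J):=\#\{e\in\mathcal E_J: m\mid e+1\}.
\]
The polynomial $p_J$ vanishes at $\zeta^{-1}$ to order $n_m(I)-n_m(J)\ge0$. So the pole has order $r-\delta$, where
\[
\delta=u+v+\bigl(n_m(I)-n_m(J)\bigr)=u'+v+n_m(I),\qquad u':=\#\{e\in\mathcal E_J: e\not\equiv0,-1\bmod m\}.
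\]
We must show that $\delta\ge\kappa$. The exponents are listed in \cite[Plates I--IX]{Bou}.

If $m=2$, then $\delta\ge n_2(I)$, the number of odd exponents of $\Phi$. This number is $\lceil r/2\rceil$ in type $A_r$ and at least $\min(r,4)$ in the other types, so it is at least $\kappa$.

From now on, let $m\ge3$. If $J=\emptyset$, then $v=r$. So let $J\ne\emptyset$. Each component of $J$ has the exponent $1$, so $u'$ is at least the number of components. This settles the case $r=2$.

Let $r\ge3$. Then $n_3(I)\ge1$ and $n_4(I)\ge1$, and $J$ has no component of type $G_2$. The table below lists all other irreducible types having at most two exponents not divisible by $m$. If $J$ is connected, a node $i\notin J$ is adjacent to at most one node of $J$, and $a_{J,i}$ is read off from the coefficients of $2\rho_J$. A star marks a value that is taken by at most one $i$.
\[
\begin{array}{c|c|c|c}
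J&m&\text{coefficients of }2\rho_J&\text{possible }a_{J,i}\\\hline
A_1&\text{any}&1&2,\ 3,\ 4^*\\
A_2&\text{any}&2,2&2,\ 4,\ 6^*\\
B_2&\text{any}&3,4&2,\ 5^*,\ 6^*\\
A_3&3&3,4,3&2,\ 5,\ 6^*,\ 8\\
B_3&3,5&5,8,9&2,\ 7,\ 11\\
C_3&3,5&6,10,6&2,\ 8\\
D_4&3&6,10,6,6&2,\ 8
\end{array}
\]
If $m=3$, then $\delta\ge u'+n_3(I)\ge2$. If $m\ge4$, then $u\ge2$ unless $J$ has type $A_1$. In that case $v\ge r-2$, so $\delta\ge r-1\ge\kappa$. Thus $\delta\ge2$ always.

It remains to exclude $\delta=2$ for large $\Phi$. Suppose that $\delta=2$, so that $u\le2$.

\emph{Case $m=3$.} Then $u'=1$ and $v=0$. So $J$ is connected and appears in the table, and $3$ divides every $a_{J,i}$. Since $\Phi$ is large, $J\ne I$. The table leaves two possibilities. Either $J$ is a single node adjacent to all the others, or $J$ has type $A_3$ and the only other node is attached to its middle node. In both cases $\Phi$ has type $D_4$, a contradiction.

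\emph{Case $m\ge4$.} We saw that $J$ is not of type $A_1$. So $u=2$, $v=0$, and $n_m(I)=n_m(J)$. By the table, $v=0$ is impossible for $J$ of type $B_2$, $B_3$, or $C_3$. So $J$ has type $A_2$ or $A_1\times A_1$. If $m=4$, then $n_4(J)=0<n_4(I)$, a contradiction. If $m\ge5$, then all the $r-2\ge2$ nodes outside $J$ have $a_{J,i}\ge5$. But at most one node does: in type $A_2$ this is in the table, and in type $A_1\times A_1$ such a node must be adjacent to both nodes of $J$.
\end{proof}

\section{Convergence of the sequence and its differences}\label{sec-est}

We use an immediate consequence of partial fractions. Let $R$ be a rational function whose nonzero poles are roots of unity. Suppose that $n\ge1$, that $(1-q)^{n+1}R(q)\to a$ as $q\to1$, and that the poles at the other roots of unity have order at most $n$. Then the Laurent coefficients of $R$ at $0$ satisfy
\begin{equation}\label{eq-pf}
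[q^i]R=a\,\frac{i_+^n}{n!}+O_R\bigl((1+i_+)^{n-1}\bigr)\qquad(i\in\mathbb Z).
\end{equation}
For nonzero $\lambda\in\ov{C_+}$ and $z\in\mathbb R$, define
\[
G^-_\lambda(z):=\sum_Jc_J\frac{(z-h_J)_+^{r-1}}{(r-1)!},\qquad
G^+_\lambda(z):=(-1)^r\sum_Jc_J\frac{(L-z-d_J)_+^{r-1}}{(r-1)!}.
\]

\begin{lemma}\label{lem-two}
For $\lambda\in\Lambda$, $0\le i\le L$, and $0\le s<\kappa$, we have
\[
\nabla^sb_i=(G_\lambda^-)^{(s)}(i)+O\bigl((1+i)^{r-2-s}\bigr)=(G_\lambda^+)^{(s)}(i)+O\bigl((1+L-i)^{r-2-s}\bigr).
\]
\end{lemma}

\begin{proof}
By Theorem~\ref{thm-formula} and \eqref{eq-top},
\[
\nabla^sb_i=\sum_J[q^{i-h_J}]\,(1-q)^sR_J(q)=\sum_J[x^{L-i-d_J}]\,(1-x^{-1})^sR_J(x^{-1}).
\]
By Lemma~\ref{lem-poles}, we may apply \eqref{eq-pf} with $n=r-1-s$ to each term. We have $a=c_J$ in the first sum and $a=(-1)^{r+s}c_J$ in the second. The error terms have the stated size because $h_J,d_J\ge0$. They are uniform because the finitely many functions $R_J$ do not depend on $\lambda$.
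\end{proof}

\begin{proposition}\label{prop-spline}
For every nonzero $\lambda\in\ov{C_+}$, we have $G_\lambda=G_\lambda^-=G_\lambda^+$ on $\mathbb R$.
\end{proposition}

\begin{proof}
Let $\lambda\in\Lambda$. Lemma~\ref{lem-two} for $k\lambda$ and $s=0$ shows that $S_k$ tends to both $G_\lambda^-$ and $G_\lambda^+$ on $[0,L]$. By \cite[Theorem~1.3]{BGH}, the three functions agree there. The difference $G^-_\lambda-G^+_\lambda=\sum_Jc_J(z-h_J)^{r-1}/(r-1)!$ is a polynomial, so it is zero. Since $G_\lambda^-=0$ for $z<0$ and $G_\lambda^+=0$ for $z>L$, the three functions agree on $\mathbb R$.

By homogeneity, the claim holds for rational $\lambda$. Both $G_\lambda^\pm(z)$ are continuous in $\lambda$. So is $G_\lambda(z)$, by dominated convergence, since no hyperplane in \eqref{eq-P} is parallel to $\ker(\hgt)$. The claim follows for all $\lambda$.
\end{proof}

In particular, $G_\lambda$ is of class $C^{r-2}$, and $G_\lambda^{(s)}(z)$ is jointly continuous in $(\lambda,z)$ for $s\le r-2$. For such $s$, for $z\in[0,L]$, and for $|y|\le6$, the two expressions give
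\begin{equation}\label{eq-Gbounds}
G^{(s)}(z)=O\bigl(\tau(z)^{r-1-s}\bigr),\qquad G^{(s)}(z+y)-G^{(s)}(z)=O\bigl(|y|\,(1+\tau(z))^{r-2-s}\bigr).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm-est}]
The main estimate is Lemma~\ref{lem-two} together with Proposition~\ref{prop-spline}. Applied to $k\lambda$, it gives $S_k(z)=G_\lambda(\lfloor kz\rfloor/k)+O(L^{r-2}/k)$. By \eqref{eq-Gbounds}, the right side is $G_\lambda(z)+O(L^{r-2}/k)$.

For optimality, note that the continuous function $G_\lambda$ rises from $0$ to its maximum over at most $kL$ steps of $S_k$. On one of these steps it oscillates by at least $\max G_\lambda/(kL)$, while $S_k$ is constant.
\end{proof}

\begin{corollary}\label{cor-quasi}
Fix $\lambda\in\Lambda$ and an integer $0<i<L$. For large $k$, the number $b_{ki}(k\lambda)$ is a quasi-polynomial in $k$ of degree $r-1$, with leading coefficient $G_\lambda(i)$.
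\end{corollary}

\begin{proof}
We have $b_{ki}(k\lambda)=\sum_J[q^{k(i-h_J(\lambda))}]R_J$. By partial fractions, each term is eventually a quasi-polynomial in $k$. Theorem~\ref{thm-est} identifies the leading term of the sum.
\end{proof}

\section{Log-concavity}\label{sec-lc}

\subsection{Outline}
By Theorem~\ref{thm-est}, it suffices to bound $G'^2-GG''$ from below, uniformly in $\lambda$. Put $f=f_\lambda:=G_\lambda^{1/(r-1)}$, a concave function on $[0,L]$. For $r\ge4$, we have
\begin{equation}\label{eq-Gf}
G'^2-GG''=(r-1)\,f^{2r-4}\,(f'^2-ff'')\qquad\text{on }(0,L).
\end{equation}
Near the ends we bound $|f'|$ from below. In between we show that $f'$ and $f''$ never vanish together, and we use compactness. In the next two subsections, $\lambda$ is any nonzero point of $\ov{C_+}$.

\subsection{The ends}

\begin{lemma}\label{lem-ends}
Let $r\ge3$. There are $c,\varepsilon>0$, depending only on $\Phi$, such that:
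\begin{enumerate}
\item $f(z)\ge c\,\tau(z)$ on $[0,L]$;
\item $f'\ge c$ on $(0,\varepsilon L]$, and $f'\le-c$ on $[L-\varepsilon L,L)$;
\item $G'(L-M)\le-cM^{r-2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) and (2), rescale so that $\lambda$ lies in the compact simplex $\Sigma:=\{\lambda\in\ov{C_+}\mid L=1\}$. By continuity, $f_\lambda(1/2)\ge c_0>0$ on $\Sigma$. Concavity gives (1). By \eqref{eq-Gbounds}, we have $f(z)\le C\tau(z)$. So there is $\varepsilon\in(0,1/4)$ such that $f(z)\le c_0/2$ whenever $\tau(z)\le\varepsilon$. For $0<z\le\varepsilon$, concavity now gives
\[
f'(z)\ge\frac{f(1/2)-f(z)}{1/2-z}\ge c_0 .
\]
The other end is symmetric.

For (3), choose $j$ with $\lambda_j=M$. Replacing $\lambda$ by $\lambda+n\varpi_j^\vee$ with $n>0$ increases $d_J$ if $j\in J$ and fixes it otherwise. If $j\in J$, then $d_J\ge M$. By the formula for $G^+$, the function $t\mapsto G(L-t)$ on $[0,M]$ is unchanged by this replacement. For large $n$, the interval $[0,M]$ lies in the range covered by (2). Now use (1) and $G'=(r-1)f^{r-2}f'$.
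\end{proof}

\subsection{The maximum is nondegenerate}

\begin{lemma}\label{lem-max}
Let $r\ge4$ and $0<z_0<L$. If $f'(z_0)=0$, then $f''(z_0)<0$.
\end{lemma}

\begin{proof}
Suppose not. By concavity $f''(z_0)=0$, so $f(z_0+y)=f(z_0)+o(y^2)$ as $y\to0$. In this proof, $\lambda$ is fixed and constants may depend on it.

Let $Q_y:=P^\lambda\cap\hgt^{-1}(z_0+y)$. Then $f(z_0+y)$ is a fixed multiple of $|Q_y|^{1/(r-1)}$, and $Q_{y/2}\supseteq\frac12(Q_0+Q_y)$. Theorem~\ref{thm-FMP} gives $\mathcal A(Q_0,Q_y)=o(|y|)$, with dilation factor $\theta_y=1+o(y^2)$. Let $\hat Q_y$ be the dilate of $Q_y$ by $\theta_y$ about one of its points. Then there are vectors $x_y\in E$ with
\begin{equation}\label{eq-close}
\hgt(x_y)=y,\qquad\bigl|Q_0\setminus(\hat Q_y-x_y)\bigr|=o(|y|).
\end{equation}

For each facet of $Q_0$, choose an inequality $\phi\le m_\phi$ from \eqref{eq-P} that cuts it out. Let $\mathcal F$ be the set of the chosen linear forms $\phi$, and let $H:=\ker(\hgt)$. Since $Q_0$ is bounded,
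\begin{equation}\label{eq-rec}
v\in H\text{ and }\phi(v)\le0\text{ for all }\phi\in\mathcal F\quad\Longrightarrow\quad v=0 .
\end{equation}
On $\hat Q_y-x_y$ we have $\phi\le m_\phi-\phi(x_y)+o(y^2)$. For $\eta>0$, the part of $Q_0$ where $\phi>m_\phi-\eta$ has volume at least $c\min(\eta,1)$, because $\phi$ defines a facet. So \eqref{eq-close} forces $\phi(x_y)\le o(|y|)$ for every $\phi\in\mathcal F$.

The vectors $v_y:=x_y/|y|$ thus satisfy $\hgt(v_y)=\pm1$ and $\phi(v_y)\le o(1)$. They stay bounded, since otherwise a limit point of $v_y/\lVert v_y\rVert$ would violate \eqref{eq-rec}. Let $v_\pm$ be limit points as $y\to0^\pm$. Then $\hgt(v_\pm)=\pm1$ and $\phi(v_\pm)\le0$. By \eqref{eq-rec}, we get $v_++v_-=0$. Hence $\phi(v_+)=0$ for all $\phi\in\mathcal F$.

The outer facet normals of the polytope $Q_0$ satisfy a linear relation with positive coefficients. So some positive combination of the forms in $\mathcal F$ vanishes on $H$. It also vanishes at $v_+\notin H$, so it is zero. This is a relation
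\[
\sum_{j\in K}k_j\alpha_j=\sum_{j\in K'}k'_j\varpi_j\qquad(k_j,k_j'>0),
\]
where $K$ and $K'$ index the two kinds of forms in $\mathcal F$. By linear independence, neither set is empty. The right side involves every simple root, so $K=I$. Then $v_+$ is orthogonal to every simple root, which contradicts $\hgt(v_+)=1$.
\end{proof}

\begin{proposition}\label{prop-strict}
If $r\ge4$, then $G'(z)^2-G(z)G''(z)\ge c\,\tau(z)^{2r-4}$ for $0<z<L$.
\end{proposition}

\begin{proof}
By homogeneity, we may assume $\lambda\in\Sigma$. By \eqref{eq-Gf} and Lemma~\ref{lem-ends}(1), it suffices to bound $f'^2-ff''$ from below by a positive constant. Since $f''\le0$, Lemma~\ref{lem-ends}(2) does this when $\tau(z)\le\varepsilon$. On the compact set $\Sigma\times[\varepsilon,1-\varepsilon]$, the function $f'^2-ff''$ is continuous, and it is positive by Lemma~\ref{lem-max}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-lc}(1)}
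Here $\kappa=3$. For $0<i<L$, Theorem~\ref{thm-est} and \eqref{eq-Gbounds} give
\begin{equation}\label{eq-turan}
b_i^2-b_{i-1}b_{i+1}=\nabla b_i\,\nabla b_{i+1}-b_i\,\nabla^2b_{i+1}=G'(i)^2-G(i)G''(i)+O\bigl(\tau(i)^{2r-5}\bigr).
\end{equation}
By Proposition~\ref{prop-strict}, this is positive as soon as $\tau(i)$ exceeds a constant depending only on $\Phi$.\qed

\begin{remark}\label{rmk-ends}
Let $e$ be the second smallest exponent of $\Phi$. Then $\beta_{e-2}=\beta_{e-1}=1<\beta_e$. By \eqref{eq-stable}, log-concavity fails at $i=e-1$ whenever $L$ is large.
\end{remark}

\section{Unimodality}\label{sec-uni}

Put $\Delta_t:=b_{L-t}-b_{L-t+1}$, the coefficient of $x^t$ in $(1-x)F(x)$. The sequence $(b_i)_i$ is unimodal if and only if there are no $0\le t_1<t_2\le L$ with $\Delta_{t_1}<0<\Delta_{t_2}$. Inequalities between power series are meant coefficientwise.

\subsection{The top of the sequence}
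The following holds in all types.

\begin{proposition}\label{prop-top}
For every $\lambda\in\Lambda$, we have $b_L\le b_{L-1}\le\dots\le b_{L-M}$.
\end{proposition}

\begin{proof}
Choose $j$ with $\lambda_j=M$. Let $\mathcal M$ be the set of $(I\setminus\{j\})$-dominant points of the form $\mu=\lambda-\sum_in_i\alpha_i^\vee$ with $n_i\in\mathbb Z_{\ge0}$. Put
\[
\tilde F(x):=\sum_{\mu\in\mathcal M}x^{\hgt(\lambda-\mu)}\,p_{I(\mu)\setminus\{j\}}(x).
\]
We have $\hgt(\lambda-\mu)\ge2n_j\ge M-(\mu|\alpha_j)$. Compare $\tilde F$ with the expression for $F$ given by \eqref{eq-dlf}. Points with $(\mu|\alpha_j)>0$ contribute equally to both. Points with $(\mu|\alpha_j)<0$ contribute only in degrees above $M$. Points with $(\mu|\alpha_j)=0$ contribute the same lowest term to both, in degree at least $M$. Hence $F\equiv\tilde F\bmod x^{M+1}$, and it suffices to prove $(1-x)\tilde F\ge0$.

The set $\mathcal M$ is stable under subtracting $\alpha_j^\vee$. So it is a disjoint union of rays $\{\mu-n\alpha_j^\vee\mid n\ge0\}$. Fix one ray. Let $K:=I(\mu)\setminus\{j\}$, and let $K'$ be the set of nodes of $K$ not adjacent to $j$. Then $I(\mu-n\alpha_j^\vee)\setminus\{j\}=K'$ for all $n\ge1$. Since $s_j$ commutes with $W_{K'}$, we have $p_{K'}=(1+x)\,p_{K'\cup\{j\}}$. Up to a power of $x$, the contribution of the ray to $(1-x)\tilde F$ is therefore
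\[
(1-x)\Bigl(p_K+\frac{x^2}{1-x^2}\,p_{K'}\Bigr)=p_U\cdot\bigl((1-x)X+x^2X'\bigr),
\]
where $U:=K\cup\{j\}$, $X:=\pi_U/\pi_K$, and $X':=\pi_U/\pi_{K'\cup\{j\}}$.

The polynomial $X$ counts by length the elements $w\in W_U$ with no right descent in $K$. If such a $w$ is not the identity, then $ws_j<w$. Moreover, $ws_j$ has no right descent in $K'\cup\{j\}$, because $s_j$ fixes $\alpha_k$ for $k\in K'$. The injection $w\mapsto ws_j$ shows that $X-1\le xX'$. Thus
\[
(1-x)X+x^2X'\ge(1-x)X+x(X-1)=X-x\ge0,
\]
where the last step holds because $X$ counts $s_j$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-uni}(1) for large \texorpdfstring{$\Phi$}{root systems}}
Let $C$ be an integer as in Theorem~\ref{thm-lc}(1), and suppose that $M>2C+N$. This excludes only finitely many $\lambda$. The ratio $b_i/b_{i-1}$ is at least $1$ for $1\le i\le C$, by \eqref{eq-stable}. It decreases for $C\le i\le L-C+1$, by Theorem~\ref{thm-lc}(1). It is at most $1$ for $L-C+1\le i\le L$, by Proposition~\ref{prop-top}. So the sequence is unimodal.\qed

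\subsection{Proof of Theorem~\ref{thm-uni}(1) in rank two}
Let $m=3,4,6$ be the Coxeter number of $A_2,B_2,G_2$, respectively. By \eqref{eq-top},
\[
(1-x)F\equiv\frac{[m]_x}{1-x^2}-x^{\lambda_j+1}\frac{[m]_x}{1-x^3}-x^{\lambda_k+1}\frac{[m]_x}{1-x^a}\mod x^{L+1},
\]
where $\{j,k\}=\{1,2\}$ and $a=3,4,5$, respectively. We know that $\Delta_t\ge0$ for $t\le M$. For $t>M$, each of the last two terms subtracts at least $1$.

In types $A_2$ and $B_2$, the coefficients of the first term are at most $2$. So $\Delta_t\le0$ for $t>M$.

In type $G_2$, the three fractions have coefficients
\[
1,1,2,2,\ov3;\qquad1,1,1,\ov2;\qquad1,\ov{1,1,1,1,2},
\]
where a bar marks a repeating block. So $\Delta_t\le0$ for $t>\max(M,\lambda_j+3)$. If $M<t\le\lambda_j+3$, then $t\ge2$. For such $t$ we get $\Delta_t\ge2-1-1$ if $t<6$, and $\Delta_t\ge3-1-2$ if $t\ge6$. Hence the sequence is unimodal in every case.\qed

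\subsection{Proof of Theorem~\ref{thm-uni}(1) in rank three}
Assume that $L$ is large, and put $T:=\max(d_{\{1,2\}},d_{\{2,3\}})$. We have $T\ge2\max(\lambda_1,\lambda_3)\ge d_{\{1,3\}}$. So $T=\max_{J\ne I}d_J$.

\emph{Step 1: $\Delta_t\ge0$ for $t\le M+6$.} For $t\le M$, this is Proposition~\ref{prop-top}. For $M<t\le M+6$, Theorem~\ref{thm-est} with $s=1$ and \eqref{eq-Gbounds} give $\Delta_t=-G'(L-M)+O(1)$. This is positive by Lemma~\ref{lem-ends}(3).

\emph{Step 2: $\Delta_t\le0$ for $T\le t\le L$.} Put $i:=L-t$. Then $i\le h_J$ for all $J\ne I$, so $G'(i)=c_Ii$ with $c_I>0$. Hence $-\Delta_t=\nabla b_{i+1}=c_Ii+O(1)$, which is positive for $i\ge C$. For $i<C$, use \eqref{eq-stable}.

\emph{Step 3: $\Delta_{t_2}-\Delta_{t_1}\le1$ for $M+6\le t_1<t_2\le T$.} By \eqref{eq-top},
\[
(1-x)^2F=\sum_J(-1)^{|J|}x^{d_J+N_J}Y_J,\qquad Y_J:=\frac{(1-x)^2\,p_J(x)}{\prod_{e\in\mathcal E_J}(1-x^e)\prod_{i\notin J}(1-x^{a_{J,i}})} .
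\]
The table gives the numbers $(a_{J,i})_{i\notin J}$, followed by the coefficients of $Y_J$.
\[
\small\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ll|ll|ll}
J&\multicolumn{2}{c|}{A_3}&\multicolumn{2}{c|}{B_3}&\multicolumn{2}{c}{C_3}\\\hline
\emptyset&(2,2,2)&1,1,3,\ov{2,4}&(2,2,2)&1,1,3,3,5,5,\ov6&(2,2,2)&1,1,3,3,5,5,\ov6\\
\{1\}&(3,2)&1,1,\ov2&(3,2)&1,1,2,3,3,\ov4&(3,2)&1,1,2,3,3,\ov4\\
\{2\}&(3,3)&1,\ov{1,1,2}&(3,4)&1,1,1,\ov2&(3,3)&1,1,1,3,\ov{2,2,4}\\
\{3\}&(2,3)&1,1,\ov2&(2,3)&1,1,2,3,3,\ov4&(2,4)&1,1,2,2,\ov3\\
\{1,3\}&(4)&1,\ov{1,2}&(4)&1,1,2,2,\ov3&(5)&1,1,2,\ov{2,2,3,2,3}\\
\{1,2\}&(4)&\ov{1,0}&(6)&\ov{1,0,1}&(4)&1,0,\ov1\\
\{2,3\}&(4)&\ov{1,0}&(5)&\ov{1,0,0,1,0}&(6)&\ov{1,0,0}
\end{array}
\]
Let $M+6<t\le T$, and consider the coefficient $\Delta_t-\Delta_{t-1}$ of $x^t$. The terms with $|J|\le1$ are in their periodic range. The term $J=I$ does not contribute, and neither does at least one of $\{1,2\}$ and $\{2,3\}$. We bound the remaining terms in the order of the table.
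\begin{itemize}
\item Type $A_3$. The number $d_{\{1,3\}}+N_{\{1,3\}}=\lambda_1+\lambda_3+2$ is even, because $\lambda\in\ZP$. The numbers $d_J+N_J$ for $J=\{1,2\},\{2,3\}$ are odd. So $\Delta_t-\Delta_{t-1}$ is at most $4-2-1-2+2+0=1$ for even $t$, and at most $2-2-1-2+1+1=-1$ for odd $t$.
\item Type $B_3$. We get $\Delta_t-\Delta_{t-1}\le6-4-2-4+3+1=0$.
\item Type $C_3$. We get $\Delta_t-\Delta_{t-1}\le6-4-(2+2\chi_t)-3+(2+\xi_t)+1=\xi_t-2\chi_t$. Here $\chi$ is the indicator of a residue class modulo $3$, and $\xi$ is a sequence of zeros and ones with no two adjacent ones. A sum of $n$ consecutive terms is at most $\lceil n/2\rceil-2\lfloor n/3\rfloor\le1$.
\end{itemize}
This proves Step 3.

Now suppose that $\Delta_{t_1}<0<\Delta_{t_2}$ with $t_1<t_2\le L$. Steps 1 and 2 give $M+6<t_1<t_2<T$. Since the $\Delta_t$ are integers, $\Delta_{t_2}-\Delta_{t_1}\ge2$. This contradicts Step 3.\qed

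\section{Counterexamples}\label{sec-counter}

Sections~\ref{subsec-A4} and~\ref{subsec-D4} prove Theorem~\ref{thm-uni}(2). In each, we find indices $i<i'$ with $\nabla b_i<0<\nabla b_{i'}$.

\subsection{Type \texorpdfstring{$A_4$}{A4}}\label{subsec-A4}
Let $n\ge40$ be a multiple of $5$, and let $\lambda:=(n-4)\varpi_1^\vee+\varpi_4^\vee$. Then $\lambda\in\Lambda$ and $L=4n-12$. If $J\not\supseteq\{1,2\}$, then $d_J\le n-2$. So $q^{h_J}R_J$ starts in degree at least $3n-20>2n$. The other terms are
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|l}
J&h_J&(a_{J,i})&(1-q)R_J\\\hline
I&0&&1/\bigl((1-q^2)(1-q^3)(1-q^4)\bigr)\\
\{1,2,3\}&n&(5)&-q/\bigl((1-q)(1-q^2)(1-q^3)\bigr)\\
\{1,2\}&2n-4&(4,2)&q^{-1}[5]_q/\bigl((1-q)(1-q^2)^2\bigr)\\
\{1,2,4\}&2n-5&(5)&-q^{-1}[4]_q/\bigl((1-q)(1-q^2)^2\bigr)
\end{array}
\]
Hence, modulo $q^{2n+1}$,
\[
(1-q)\pi^{t_\lambda}\equiv\frac{1+q^3}{(1-q^2)(1-q^4)(1-q^6)}-\frac{q^{n+1}}{(1-q)(1-q^2)(1-q^3)}-q^{2n-6}\frac{1-q^4-q^5}{(1-q)(1-q^2)^2}.
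\]
The last fraction has coefficients $1,1,3,3,5,4,6,\dots$. Let $\gamma_m$ be the coefficient of $q^m$ in $1/((1-q)(1-q^2)(1-q^3))$. The first fraction gives
\begin{equation}\label{eq-A4}
\nabla\beta_{2m-1}=\gamma_{m-2},\qquad\nabla\beta_{2m}=\gamma_m .
\end{equation}
Therefore
\[
\nabla b_{2n-1}=\gamma_{n-2}-\gamma_{n-2}-4=-4,\qquad\nabla b_{2n}=\gamma_n-\gamma_{n-1}-6 .
\]
The difference $\gamma_n-\gamma_{n-1}$ counts the solutions of $2a+3b=n$ in nonnegative integers. It equals $7$ for $n=40$, and it is at least $\lfloor n/6\rfloor\ge7$ for $n\ge45$. Thus $b_{2n-2}>b_{2n-1}<b_{2n}$ for all our $n$.\qed

\subsection{Type \texorpdfstring{$D_4$}{D4}}\label{subsec-D4}
Let $k\ge12$ be even, and let $\lambda:=k(\varpi_1^\vee+\varpi_3^\vee)$, where $2$ is the central node. Then $\lambda\in\Lambda$ and $L=12k$. For the three subsets $J$ of type $A_3$, we have
\[
a_{J,i}=6,\qquad p_J=[4]_q(1+q^3),\qquad(1-q)R_J=-\frac{1+q^2}{(1-q)(1-q^3)^2}.
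\]
Here $h_J=6k$ for $J=\{1,2,3\}$, and $h_J=9k$ for the other two. Every other $J\ne I$ has $d_J\le2k$, so its term starts in degree at least $10k-12\ge9k$. Hence, modulo $q^{9k}$,
\[
(1-q)\pi^{t_\lambda}\equiv\frac{1+q^5+q^{10}}{(1-q^3)^2(1-q^{15})}-q^{6k}\,\frac{1+q+2q^2+q^3+q^4}{(1-q^3)^3}.
\]
The coefficient of $q^m$ in $1/((1-q)^2(1-q^5))$ is $\lfloor(m+3)(m+4)/10\rfloor$. Indeed, both sides agree for $0\le m\le4$ and increase by $m+1$ from $m-5$ to $m$. So the first fraction gives
\begin{equation}\label{eq-D4}
\nabla\beta_{3m+1}=\Bigl\lfloor\frac{m(m+1)}{10}\Bigr\rfloor,\qquad\nabla\beta_{3m+3}=\Bigl\lfloor\frac{(m+4)(m+5)}{10}\Bigr\rfloor .
\end{equation}
The second fraction has coefficient $(m+1)^2$ in degrees $3m$ and $3m+1$. For an integer $1\le y<k$ and $m:=2k+y-1$, we obtain
\[
\nabla b_{3m+1}=\Bigl\lfloor\frac{m(m+1)}{10}\Bigr\rfloor-y^2,\qquad\nabla b_{3m+3}=\Bigl\lfloor\frac{(m+4)(m+5)}{10}\Bigr\rfloor-(y+1)^2 .
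\]

Since $\sqrt{10}$ is irrational, Kronecker's theorem gives infinitely many pairs of positive integers $(k,y)$ with $k\ge12$ even and
\[
0\le2k-(\sqrt{10}-1)y\le\tfrac12 .
\]
For these pairs, $y<k$ and $m+\frac12\le\sqrt{10}\,y\le m+1$. It follows that
\[
m(m+1)<10y^2,\qquad10(y+1)^2<(m+4.2)^2\le(m+4)(m+5)-10,
\]
where the last inequality uses $m\ge13$. Thus $\nabla b_{3m+1}<0<\nabla b_{3m+3}$. For instance, $(k,y)=(12,11)$ gives $\nabla b_{103}=-2$ and $\nabla b_{105}=4$.\qed

\subsection{Proof of Theorem~\ref{thm-lc}(2)}
Suppose that such a constant exists. By \eqref{eq-stable}, we have $\beta_i^2\ge\beta_{i-1}\beta_{i+1}$ for all large $i$.

In rank two, $\beta_i=\lfloor i/e\rfloor+1$, where $e\ge2$ is the larger exponent. So the inequality fails whenever $e\mid i+1$.

In ranks three and four, Lemma~\ref{lem-poles} and \eqref{eq-pf} give $\beta_i\sim c_Ii^{r-1}/(r-1)!$ and $\nabla\beta_i\sim c_Ii^{r-2}/(r-2)!$. By the first equality in \eqref{eq-turan}, log-concavity implies
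\[
\nabla^2\beta_i\le2c_I+o(1)\quad(r=3),\qquad\nabla^2\beta_i\le\bigl(\tfrac32c_I+o(1)\bigr)\,i\quad(r=4).
\]
For $r=3$ we have $c_I\le1/6$. So the integer $\nabla^2\beta_i$ is eventually nonpositive, which contradicts $\nabla\beta_i\to\infty$.

In type $A_4$, we have $c_I=1/24$ and $\gamma_m=m^2/12+m/2+O(1)$. By \eqref{eq-A4}, $\nabla^2\beta_{2m}\sim m/3$, whereas the bound is $m/8+o(m)$.

In type $D_4$, we have $c_I=1/45$. By \eqref{eq-D4}, $\nabla^2\beta_{3m+2}+\nabla^2\beta_{3m+3}\sim4m/5$, whereas the bound is $m/5+o(m)$.\qed

\section{General dominant elements}\label{sec-general}

The limit theorem is extended to arbitrary elements of $\fW$ in \cite[Theorem~7.1]{BGH} by a comparison with translations. The same comparison carries over our rate of convergence. For $w\in\fW$, let $b_i^w$ be the number of elements of $\fW$ of length $i$ below $w$.

\begin{corollary}
For all $\lambda\in\Lambda$, $w\in\fW\cap t_\lambda W_f$, and $0\le i\le L$, we have $|b_i^w-G_\lambda(i)|\le CL^{r-2}$.
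\end{corollary}

\begin{proof}
We use \cite[Lemma~4.5]{BGH}. It says that for $\mu\in\Lambda$ and $u\in W_f$, the element $t_\mu u$ lies in $\fW$ if and only if $u$ is minimal in $W_{I(\mu)}u$. In that case $t_\mu u\le t_\mu$ and $\ell(t_\mu u)=\hgt(\mu)-\ell(u)$.

Fix $n\ge1$ such that $n\varpi_j^\vee\in\ZP$ for all $j$. Let $\nu:=\sum_{j\notin I(\lambda)}\nu_j\varpi_j^\vee$, where $1\le\nu_j\le n$ and $\nu_j\equiv\lambda_j\bmod n$. Then $\nu\in\Lambda$ is bounded, $I(\nu)=I(\lambda)$, and $\lambda':=\lambda-\nu\in\Lambda\cup\{0\}$. If $\lambda'=0$, then $L$ is bounded and there is nothing to prove.

Otherwise, write $w=t_\lambda u=t_{\lambda'}\cdot t_\nu u$. The lengths of the two factors add, so $t_{\lambda'}\le w\le t_\lambda$. Hence $b_i(\lambda')\le b_i^w\le b_i(\lambda)$. Apply Theorem~\ref{thm-est} to both bounds. Finally, $G_\lambda(i)-G_{\lambda'}(i)=O(L^{r-2})$ by Proposition~\ref{prop-spline}.
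\end{proof}

\end{document}
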